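\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{tikz}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\title{Layers, arrangements, and parking functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hopkins and Perkinson showed that every $G$-parking function is the Pak-Stanley
label of a region of the $G$-semiorder arrangement. We give a short proof by
constructing a point with a prescribed label. The integer parts of its
coordinates are burning times, and each fractional part is then chosen in a
single step.
\end{abstract}

\maketitle

Shi, \cite{shi}, found that the hyperplanes
\[
x_i-x_j=0,1\qquad 1\leq i<j\leq n
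\]
cut $\R^n$ into $(n+1)^{n-1}$ regions, and Pak and Stanley, \cite{stanley},
explained this count by labeling the regions with parking functions. Duval,
Klivans, and Martin, \cite{duval}, conjectured a version for graphs, in which the
labels are the $G$-parking functions of Postnikov and Shapiro, \cite{postnikov}.
Their conjecture led Hopkins and Perkinson, \cite{HP}, to the {\em $G$-semiorder
arrangement}, which has the two hyperplanes $x_u-x_v=\pm1$ for each edge $\{u,v\}$
of a graph $G$. The main result of \cite{HP}, Theorems~32 and~34 there, says that
once a sink is chosen, the labels that are negative only at the sink are exactly
the $G$-parking functions. Our {\bf goal} is a simpler proof of that result.
\medskip

\noindent{\bf Earlier proofs.} The original proof passes through semiorders and
partial orientations, using Farkas' lemma, the duality between superstable and
recurrent sandpiles, Dhar's burning criterion, and a queue-driven algorithm.
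Three later proofs apply to larger classes of arrangements. Hopkins and
Perkinson, \cite{bigraphical}, build a partial orientation one arrow at a time,
with a lemma on weighted cycles to show that some arrow can always be added.
Mazin, \cite{mazin}, replaces that lemma with geometry, obtaining the simplest
proof we know of. He walks outward from the central region along a sequence of
rays, crossing one hyperplane at a time and maintaining three invariants.
Bernardi and Goregaokar, \cite{BG}, use counters and a queue to write a word,
which is turned into a region through an encoding of the regions of the Catalan
arrangement.
\medskip

\noindent{\bf Layers.} Think of a point $x$ as a placement of the vertices on the
real line. Its label at $v$ records how many neighbors of $v$ lie more than one
unit to the left of $v$. Given the desired label, we sort the vertices into
layers $L_0,L_1,\dots$ and put $L_k$ in the interval $(k,k+1)$. Then, for
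$v\in L_k$, the layers before $L_{k-1}$ always count, the layers after $L_{k-1}$
never count, and the position of $v$ within its interval selects the right number
of neighbors from $L_{k-1}$. Each coordinate is chosen once, and no choice can
spoil another. There is no walk through the arrangement, no queue, and no
encoding of regions, and we use no outside results.

The ingredients have a history. The layers are the rounds of Dhar's burning
process, \cite{dhar}. The fact that the value at $v$ singles out a neighbor in the
preceding layer is the basis of Majumdar and Dhar's bijection with spanning
trees, \cite{MD}. Putting a vertex just over one unit to the right of the
neighbor that triggers it is a step of the algorithm in \cite{HP}. What we add is
the use of the burning time as the integer part of the coordinate, which removes
the need for the rest of the machinery.
\medskip

\noindent{\bf Organization.} Section~\ref{example} carries out the construction
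on one graph, and Section~\ref{structures} gives the definitions. The argument
itself is the proof of Theorem~\ref{labels} in Section~\ref{layers}, and
Section~\ref{sink} restates the outcome in the presence of a sink. This completes
the description of the labels. The theorem in \cite{HP} also names a particular
region for each label; Section~\ref{algorithm} shows that our construction
recovers it. In the conclusion we prove Mazin's generalization by the same method.

\section{A first example}\label{example}

Let $G$ be the graph underlying Figure~\ref{fig}, with sink $v_0$, and consider
the parking function $c=(-1,0,0,1,0,1)$. We want to place the vertices so that
each $v$ has exactly $m_v=c_v+1$ neighbors more than one unit to its left. Here
$m=(0,1,1,2,1,2)$.

\begin{figure}[ht]
\begin{tikzpicture}[x=2.7cm,y=1cm,>=stealth,
  vtx/.style={circle,fill,inner sep=1.6pt}]
\foreach \lay in {0,...,4}{
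  \draw[gray,dotted] (\lay,-1.6)--(\lay,1.9);
  \node[below] at (\lay,-1.6) {$\lay$};}
\foreach \lay in {0,...,3}{\node at ({\lay+0.5},1.8) {$L_{\lay}$};}
\node[vtx,label=above:$v_0$] (a0) at (0.1,0) {};
\node[vtx,label=above:$v_1$] (a1) at (1.2,0.9) {};
\node[vtx,label=below:$v_2$] (a2) at (1.4,-0.9) {};
\node[vtx,label=below:$v_3$] (a3) at (2.5,-0.1) {};
\node[vtx,label=above:$v_4$] (a4) at (2.3,0.9) {};
\node[vtx,label=below:$v_5$] (a5) at (3.4,-0.9) {};
\foreach \tl/\hd in {0/1,0/2,1/3,2/3,1/4,2/5,4/5}{\draw[->,thick] (a\tl)--(a\hd);}
\foreach \tl/\hd in {1/2,2/4,3/5}{\draw[dashed] (a\tl)--(a\hd);}
\end{tikzpicture}
\caption{The point $x=(0.1,\,1.2,\,1.4,\,2.5,\,2.3,\,3.4)$. Edges spanning more
than one unit are drawn as arrows, and the other edges are dashed.}\label{fig}
\end{figure}

A vertex $v$ joins a layer as soon as $m_v$ of its neighbors belong to earlier
layers. This gives
\[
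L_0=\{v_0\},\quad L_1=\{v_1,v_2\},\quad L_2=\{v_3,v_4\},\quad L_3=\{v_5\}.
\]
Put $v_0$ at $0.1$. Both $v_1$ and $v_2$ need to count $v_0$, so put them at $1.2$
and $1.4$. Next, $v_3$ must count both of these, while $v_4$ must count only one,
so $x_3=2.5$ and $x_4=2.3$ will do. Finally, $v_5$ counts $v_2$ wherever it is put
in $(3,4)$, and it needs one of its two neighbors in $L_2$. Any position between
$3.3$ and $3.5$ works.

\section{Two structures associated with \texorpdfstring{$G$}{G}}\label{structures}

Let $G$ be a finite graph with vertex set $V$ and with no loops or multiple
edges. It need not be connected. We write $u\sim v$ when $u$ and $v$ are adjacent.

\subsection{Regions and their labels.}
\begin{definition}
The {\em $G$-semiorder arrangement} consists of the hyperplanes $x_v=x_u+1$ in
$\R^V$, one for each ordered pair $(u,v)$ with $u\sim v$. Its set of {\em regions},
the components of the complement, is denoted $\mathcal{R}$. The {\em central
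region} is the one containing the origin.
\end{definition}

A region $r$ determines a partial orientation of $G$, with arrows
\[
\tau(r)=\{(u,v): u\sim v\text{ and }x_u+1<x_v\text{ for }x\in r\}.
\]
For a partial orientation $\mathcal{O}$, define $\psi(\mathcal{O})\in\Z^V$ by
$\psi(\mathcal{O})_v=\mathrm{indeg}_{\mathcal{O}}(v)-1$.

The {\em Pak-Stanley labeling}, $\lambda$, gives the central region the label
$(-1,\dots,-1)$, and adds $1$ at $v$ whenever a hyperplane $x_v=x_u+1$ is crossed
away from the central region. Every region is reached by such crossings: follow
the segment from the origin to a point of the region whose differences $x_v-x_u$,
for $u\neq v$, are distinct. Each crossing adds just the arrow $(u,v)$ to $\tau$.
So $\lambda=\psi\circ\tau$, whatever the route; that is,
\begin{equation}\label{count}
\lambda(r)_v+1=\#\{u\sim v: x_u+1<x_v\}\qquad\text{for }x\in r.
\end{equation}

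\subsection{Parking functions and quasi-superstables.}
On a graph with a sink, an assignment of nonnegative integers $c_v$ to the nonsink
vertices is {\em superstable} if every nonempty set $U$ of nonsink vertices
satisfies
\begin{equation}\label{park}
\text{some $v\in U$ has more than $c_v$ neighbors outside $U$.}
\end{equation}
In the language of chip-firing, \eqref{park} says that $U$ cannot be fired. A
{\em $G$-parking function} with respect to $q\in V$ is a superstable on $G$ with
sink $q$, extended by $c_q=-1$.

\begin{definition}
A vector $c\in\Z^V$ is {\em quasi-superstable} if $c_v\geq-1$ for all $v$ and
\eqref{park} holds for every nonempty $U\subseteq V$. The set of these vectors is
denoted~$\mathcal{S}$.
\end{definition}

The definition in \cite{HP} asks that $c+(1,\dots,1)$ be superstable after a new
sink is joined to every vertex of $G$. This is the same condition, since the new
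sink gives each vertex one more neighbor outside $U$.

\section{Placing the vertices in layers}\label{layers}

We first prove the sinkless form of the result, \cite[Theorem~23]{HP}.

\begin{thm}\label{labels}
The Pak-Stanley labels are exactly the quasi-superstables:
$\lambda(\mathcal{R})=\mathcal{S}$.
\end{thm}

\begin{proof}
Let $c$ be the label of the region containing $x$. If $v$ is a leftmost vertex of
a nonempty set $U$, then the $c_v+1$ neighbors counted in \eqref{count} all lie
outside $U$. Hence $c\in\mathcal{S}$.

Conversely, let $c\in\mathcal{S}$ and write $m_v=c_v+1$. Define $B_0=\emptyset$ and
\[
B_{k+1}=\{v\in V:\text{$v$ has at least $m_v$ neighbors in $B_k$}\}.
\]
By induction $B_k\subseteq B_{k+1}$, and if $B_k\neq V$, then \eqref{park} with
$U=V\setminus B_k$ makes the inclusion strict. So the {\em layers}
$L_k=B_{k+1}\setminus B_k$ partition $V$.

For $k=0,1,\dots$ in turn, we give the vertices of $L_k$ distinct coordinates in
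$(k,k+1)$. On $L_0$, where $m_v=0$, choose them arbitrarily. A vertex $v\in L_k$
with $k\geq1$ has at least $m_v$ neighbors in $B_k$, but fewer than $m_v$ in
$B_{k-1}$. So its $m_v$-th neighbor from the left, $p(v)$, lies in $L_{k-1}$. Put
$v$ just to the right of $x_{p(v)}+1$: before $k+1$, and before $x_u+1$ for each
neighbor $u\in B_k$ to the right of $p(v)$. This leaves an open interval of
choices, so the coordinates can be kept distinct.

A neighbor $u\notin B_k$ of a vertex $v\in L_k$ has $x_u+1>k+1>x_v$, however it
is placed. Thus $x_u+1<x_v$ for exactly $m_v$ neighbors of $v$, and $x_u+1>x_v$
for all the others. So $x$ lies in a region, and by \eqref{count} its label
is~$c$.
\end{proof}

\section{Choosing a sink}\label{sink}

Fix $q\in V$. The {\em $(G,q)$-semiorder arrangement} is the semiorder arrangement
of the graph $G-q$. Let $\mathcal{R}_0$ be its set of regions. These are labeled by
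the same crossing rule as before, but the central region now starts with $0$ at
the neighbors of $q$ and $-1$ at every other vertex, including $q$. Call this
labeling $\lambda_0$. Let $\tau_0(r)$ be the partial orientation of $G-q$
determined by $r$, together with the arrows $(q,v)$ for all $v\sim q$. A region is
{\em admissible} if every $v\neq q$ is the head of an arrow of $\tau_0(r)$.
Finally, let
\[
\mathcal{S}_0=\{c\in\mathcal{S}:\text{$c_q=-1$, and $c_v\geq0$ for all $v\sim q$}\}.
\]

\begin{thm}[Hopkins and Perkinson]\label{main}
We have $\lambda_0=\psi\circ\tau_0$ and $\lambda_0(\mathcal{R}_0)=\mathcal{S}_0$.
The admissible regions are those whose labels are negative only at $q$, and their
labels are exactly the $G$-parking functions with respect to $q$.
\end{thm}

\begin{proof}
Given $c\in\Z^V$ with $c_q=-1$, form $c'$ by dropping the entry at $q$ and
subtracting $1$ at each neighbor of $q$. Comparing central labels, we see that
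$\lambda_0(r)=c$ if and only if $r$ has label $c'$ in the sinkless labeling for
$G-q$. This gives $\lambda_0=\psi\circ\tau_0$, and with it the description of the
admissible regions.

Condition \eqref{park} holds for $c$ whenever $q\in U$, by taking $v=q$. When
$q\notin U$, it is the same as condition \eqref{park} for $c'$ on $G-q$. Also,
$c'\geq-1$ says that $c\geq-1$ and $c_v\geq0$ for $v\sim q$. So
$c\in\mathcal{S}_0$ if and only if $c'$ is quasi-superstable on $G-q$, and
Theorem~\ref{labels} gives $\lambda_0(\mathcal{R}_0)=\mathcal{S}_0$. Since only the
sets avoiding $q$ impose a condition, the elements of $\mathcal{S}_0$ that are
negative only at $q$ are the $G$-parking functions.
\end{proof}

\section{Orientations and the superstables algorithm}\label{algorithm}

In \cite{HP}, surjectivity is accompanied by a commutative diagram: a certain
algorithm produces a partial orientation, that orientation belongs to a region,
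and the region has the given label. None of this was needed above. We derive it
here so that every clause of the original theorem is accounted for.

\subsection{Semiorientations.}
Given a partial orientation, call its unoriented edges {\em blank}, and call a
cycle of $G$ a {\em potential cycle} if it can be traversed without going against
an arrow. Let $\mathbb{O}$ be the set of {\em semiorientations}, the partial
orientations whose potential cycles all have more blanks than arrows. Let
$\mathbb{O}_0$ consist of those in which every edge at $q$ points away from $q$.
The following is \cite[Theorems~14 and~30]{HP}; we prove it by the standard
shortest-path argument.

\begin{prop}\label{bijection}
The mappings $\tau\colon\mathcal{R}\to\mathbb{O}$ and
$\tau_0\colon\mathcal{R}_0\to\mathbb{O}_0$ are bijections.
\end{prop}

\begin{proof}
Let $\mathcal{O}$ be a partial orientation. Call $(u,v)$ a {\em step} of weight
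$\omega(u,v)=-1$ if it is an arrow, and a step of weight $\omega(u,v)=1$ if
$\{u,v\}$ is a blank edge. A point lies in a region $r$ with
$\tau(r)=\mathcal{O}$ exactly when
\[
x_u-x_v<\omega(u,v)\qquad\text{for all steps }(u,v).
\]
The solution set is convex, so there is at most one such region. If there is a
solution, summing around each potential cycle shows that
$\mathcal{O}\in\mathbb{O}$. Conversely, let $\mathcal{O}\in\mathbb{O}$. Every cycle
of steps, including a blank edge traversed back and forth, has weight at least $1$
and length at most $|V|$. So no cycle becomes negative when each weight is lowered
by $1/|V|$. Let $x_u$ be the least lowered weight of a walk of steps, possibly
empty, starting at $u$. Then $x_u\leq\omega(u,v)-1/|V|+x_v$ for each step, and $x$
is a solution.

If all edges at $q$ point away from $q$, no potential cycle passes through $q$. So
the claim for $\tau_0$ is the claim for $\tau$ applied to $G-q$.
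\end{proof}

\subsection{The algorithm.}
Let $c\in\mathcal{S}$, and let $\sigma\colon V\to\{1,\dots,|V|\}$ be an ordering of
the vertices. In the superstables algorithm of \cite[Section~3.3]{HP}, a vertex $v$
becomes unstable once $m_v=c_v+1$ of its neighbors have fired. So the algorithm
can be described without chips. A queue initially holds the vertices with $m_v=0$,
in the order $\sigma$. Repeatedly remove its first vertex $w$, draw an arrow from
$w$ to each neighbor that has not yet entered the queue, and append, in the order
$\sigma$, those neighbors $v$ that now have $m_v$ incoming arrows. The resulting
partial orientation is $\eta_\sigma(c)$.

\begin{prop}\label{section}
We have $\eta_\sigma(c)\in\mathbb{O}$ and $\lambda(\tau^{-1}(\eta_\sigma(c)))=c$.
If $c\in\mathcal{S}_0$ and $\sigma$ lists $q$ first, then
$\eta_\sigma(c)\in\mathbb{O}_0$ and $\lambda_0(\tau_0^{-1}(\eta_\sigma(c)))=c$.
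\end{prop}

\begin{proof}
In the proof of Theorem~\ref{labels}, arrange $L_0$ in the order $\sigma$, and on
each later layer take $x_v=x_{p(v)}+1+\varepsilon\,\sigma(v)$, with $\varepsilon>0$
small enough for that layer. List the vertices from left to right as
$w_1,w_2,\dots$. After $L_0$, this list is sorted by the position of $p(v)$, with
ties broken by $\sigma$.

Suppose the algorithm has so far removed $w_1,\dots,w_j$, in that order. The
vertices that have entered the queue are those of $L_0$ and those with
$p(v)\in\{w_1,\dots,w_j\}$, and they entered from left to right. Among them is
$w_{j+1}$, since it is in $L_0$ or lies to the right of $p(w_{j+1})$. So $w_{j+1}$
is removed next. By induction, the vertices are removed from left to right, and
the arrows into each $v$ come from its $m_v$ leftmost neighbors. Thus
$\eta_\sigma(c)=\tau(r)$ for the region $r$ containing $x$, which proves the first
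statement.

Under the further hypotheses, $q$ is removed first, when none of its neighbors has
entered the queue. So $\eta_\sigma(c)\in\mathbb{O}_0$, and
$\lambda_0(\tau_0^{-1}(\eta_\sigma(c)))=\psi(\eta_\sigma(c))=c$.
\end{proof}

\section{Conclusion}

The layer argument needs the constants in the hyperplanes to be positive, but it
does not need them to be equal. Let $\mathcal{H}$ be a finite set of triples
$(u,v,a)$, with $u\neq v$ in $V$ and $a>0$, each standing for the hyperplane
$x_v=x_u+a$. Call the numbers $x_u+a$, for $(u,v,a)\in\mathcal{H}$, the {\em marks}
of $v$. As in \eqref{count}, the region containing $x$ has label $c$, where $c_v+1$
is the number of marks of $v$ below $x_v$.

\begin{thm}[Mazin, \cite{mazin}]\label{general}
An integer vector $c\geq-1$ is a label if and only if every nonempty
$U\subseteq V$ contains a vertex $v$ for which more than $c_v$ triples
$(u,v,a)\in\mathcal{H}$ have $u\notin U$.
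\end{thm}

\begin{proof}
For necessity, take a leftmost vertex of $U$. For sufficiency, rescale so that
every $a\geq1$, and let $m_v=c_v+1$. In round $k=0,1,\dots$, place in $(k,k+1)$
each unplaced vertex $v$ that has at least $m_v$ marks below $k+1$. Vertices placed
in round $k$ or later create only marks above $k+1$, so this rule depends only on
earlier rounds. As we place vertices, one at a time, we keep the marks of each
vertex distinct; this forbids only finitely many positions.

In round $0$ we have $m_v=0$, and any permitted position will do. A vertex $v$
placed in round $k\geq1$ was passed over in round $k-1$, so its $m_v$-th smallest
mark lies in $[k,k+1)$. Put $v$ after that mark, but before the next one and before
$k+1$. Then exactly $m_v$ marks of $v$ are below $x_v$, and none equals $x_v$.

If the set $U$ of vertices that are never placed were nonempty, some $v\in U$
would receive at least $m_v$ marks from placed vertices. It would be placed once
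$k+1$ exceeded them all, a contradiction.
\end{proof}

Translating a point of the central region to the origin makes all the constants
positive. So Theorem~\ref{general} also gives the conjecture at the end of
\cite{HP} and the $G$-Shi conjecture of \cite{duval}, both of which were first
proved in \cite{bigraphical}.

\begin{thebibliography}{10}

\bibitem{BG}
O.~Bernardi and N.~Goregaokar.
\newblock Bijectivity of a generalized Pak-Stanley labeling.
\newblock arXiv:2603.24886, 2026.

\bibitem{dhar}
D.~Dhar.
\newblock Self-organized critical state of sandpile automaton models.
\newblock {\em Phys. Rev. Lett.}, 64:1613--1616, 1990.

\bibitem{duval}
A.~Duval, C.~Klivans, and J.~Martin.
\newblock The $G$-Shi arrangement, and its relation to $G$-parking functions.
\newblock Talk at the Joint Mathematics Meetings, New Orleans, January 2011.

\bibitem{HP}
S.~Hopkins and D.~Perkinson.
\newblock Orientations, semiorders, arrangements, and parking functions.
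\newblock {\em Electron. J. Combin.}, 19(4):P8, 2012. arXiv:1112.5421.

\bibitem{bigraphical}
S.~Hopkins and D.~Perkinson.
\newblock Bigraphical arrangements.
\newblock {\em Trans. Amer. Math. Soc.}, 368:709--725, 2016.

\bibitem{MD}
S.~N. Majumdar and D.~Dhar.
\newblock Equivalence between the Abelian sandpile model and the $q\to0$ limit of
the Potts model.
\newblock {\em Physica A}, 185:129--145, 1992.

\bibitem{mazin}
M.~Mazin.
\newblock Multigraph hyperplane arrangements and parking functions.
\newblock {\em Ann. Comb.}, 21:653--661, 2017. arXiv:1501.01225.

\bibitem{postnikov}
A.~Postnikov and B.~Shapiro.
\newblock Trees, parking functions, syzygies, and deformations of monomial ideals.
\newblock {\em Trans. Amer. Math. Soc.}, 356:3109--3142, 2004.

\bibitem{shi}
J.-Y. Shi.
\newblock {\em The Kazhdan-Lusztig cells in certain affine Weyl groups}.
\newblock Lecture Notes in Mathematics 1179. Springer, 1986.

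\bibitem{stanley}
R.~P. Stanley.
\newblock Hyperplane arrangements, interval orders, and trees.
\newblock {\em Proc. Nat. Acad. Sci. U.S.A.}, 93:2620--2625, 1996.

\end{thebibliography}

\end{document}
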